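# Quarter-pinching of the self-dual Weyl curvature on four-dimensional Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Ribeiro and Tran showed that a four-dimensional gradient shrinking Ricci soliton with $|W^+|^2\le R^2/24$ is anti-self-dual or locally Kähler, provided its traceless Ricci tensor is bounded pointwise in terms of $W^+$. We prove a pinching theorem with no hypothesis on the Ricci tensor: a compact shrinker with $R^2/96\le |W^+|^2\le R^2/24$ is locally Kähler. For noncompact shrinkers of bounded scalar curvature, the upper bound alone implies that the metric is locally Kähler or that $W^+$ decays polynomially. We also replace the pointwise Ricci hypotheses in both theorems of Cao–Ribeiro–Tran by weaker integral ones, on arbitrary complete shrinkers.

## 1. Introduction

A *shrinker* is a complete, connected, oriented Riemannian four-manifold $(M,g)$ with a function $f$ such that
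$$Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .$$
Put $dm=e^{-f}dV$. We regard $W^+$ as an endomorphism of $\Lambda^+$, and $|W^+|^2$ is the sum of the squares of its eigenvalues.

We call $M$ *locally Kähler* if $M$ or a double cover carries a nonzero parallel self-dual two-form. In that case $|W^+|^2=R^2/24$. We call $M$ *conical* if it is noncompact and $R\to0$ at infinity. Such a shrinker is smoothly asymptotic to a cone [MW].

Li and Wang [LW] completed the classification of Kähler shrinker surfaces. The list consists of the del Pezzo solitons, $\mathbb C^2$, $\mathbb S^2\times\mathbb R^2$, the FIK shrinker [FIK] and the BCCD shrinker [BCCD]. All have bounded curvature, and only $\mathbb C^2$ and FIK are conical. Shrinkers with $W^+\equiv0$ were classified by Chen and Wang [CW].

### Previous results

The best results known to us that recognize Kähler shrinkers by pinching of $W^+$ are the following, in our normalization.

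1. X. Cao, Ribeiro and Tran [CRT, Theorem 2] proved that $W^+\equiv 0$ or $M$ is locally Kähler if both of the following hold:
$$|W^+|^2\le \frac{R^2}{24},\tag{P}$$
$$|\mathring{Ric}|^2\le \tfrac{\sqrt6}{2}R\,|W^+|\quad\text{wherever }W^+\neq0.\tag{1.1}$$
On a Kähler shrinker, (1.1) says exactly that $Ric\ge0$.

2. H.-D. Cao, Ribeiro and Zhou [CRZ] classified the shrinkers with
$$|W^+|^2-\sqrt6|W^+|^3\ge\tfrac12\langle(\mathring{Ric}\odot\mathring{Ric})^+,W^+\rangle.\tag{1.2}$$
Theorem 1 of [CRT] is the version with the larger right-hand side $|\mathring{Ric}|^2|W^+|/\sqrt6$.

3. X. Cao, Ribeiro and Wondo [CRW, Theorem 1] proved that $M$ is locally Kähler if
$$R\le 2\sqrt6\,|W^+|\le 2-R.\tag{1.3}$$
This forces $R\le1$, so no compact shrinker satisfies it.

4. H.-D. Cao and Xie [CX1, CX2] classified shrinkers with half nonnegative isotropic curvature, a condition implied by (P), except in the strictly positive case. They treated that case when $Ric$ has an eigenvalue of multiplicity three.

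Recent pinching characterizations of $\mathbb S^4$ and $\mathbb{CP}^2$ appear in [CRW, CWu].

### New results

The main theorem makes no assumption on $\mathring{Ric}$.

**Theorem A.** *Let $M$ be a shrinker that is compact or, more generally, has bounded scalar curvature and is not conical. Then $M$ is locally Kähler if and only if*
$$\frac14\cdot\frac{R^2}{24}\ \le\ |W^+|^2\ \le\ \frac{R^2}{24}.$$

It follows from a more precise statement.

**Theorem B.** *Let $M$ be a shrinker that satisfies* (P) *and is not locally Kähler.*

*(a) If $M$ is compact, the two largest eigenvalues of $W^+$ coincide at some point. At every such point, $|W^+|^2<R^2/96$.*

*(b) If $M$ is noncompact and $R$ is bounded, there are constants $c,C>0$ and $\delta\in(0,1)$ such that*
$$W^++\tfrac R{12}I\ \ge\ cR\,I\qquad\text{and}\qquad \frac{|W^+|}{R}\le \frac{C}{(Rf)^{\delta}}\qquad\text{on }M.$$
*In particular $|W^+|=O(f^{-\delta})$.*

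Combining (b) with [LW] gives a classification that needs no lower pinching at all.

**Corollary.** *Let $M$ be a noncompact shrinker with bounded scalar curvature satisfying* (P). *If $|W^+|$ does not tend to zero at infinity, then $M$ or a double cover is $\mathbb S^2\times\mathbb R^2$ or the BCCD shrinker.*

The hypotheses of Theorem A and of [CRT, Theorem 2] are not formally comparable. The next two theorems directly generalize results 1–3 above, and they do not assume bounded curvature. Let $-\mu$ be the lowest eigenvalue of $W^+$, so that
$$|W^+|\le\sqrt6\,\mu\le2|W^+|.\tag{1.4}$$

**Theorem C.** *Let $M$ be a shrinker satisfying* (P) *and one of the following:*

*(a) $\displaystyle\int_M R\,|\mathring{Ric}|^2\,dm\le 3\int_M\mu R^2\,dm$;*

*(b) $M$ is compact and $2\sqrt6\,|W^+|\ge R-2$.*

*Then $M$ is locally Kähler, or is $\mathbb S^4$ or $\overline{\mathbb{CP}}{}^2$ with its standard metric.*

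Shrinkers are real-analytic [K], so $\{W^+\ne0\}$ is dense unless $W^+\equiv0$. Apart from that case, (1.1) and (1.4) give $|\mathring{Ric}|^2\le3\mu R$ everywhere. Thus (a) relaxes the bound (1.1) by a factor between 1 and 2, and requires it only on average.

For the last theorem, set
$$Q=\frac{\langle(\mathring{Ric}\odot\mathring{Ric})^+,W^+\rangle}{2|W^+|}$$
where $W^+\neq0$, and $Q=0$ elsewhere.

**Theorem D.** *Every shrinker satisfies*
$$\int_M\big(|W^+|-\sqrt6|W^+|^2-Q\big)\,dm\le0,\tag{1.5}$$
$$\int_M\big(2\sqrt6\,|W^+|-1\big)^2dm\ \ge\ \int_M(R-1)^2\,dm,\tag{1.6}$$
*where the left-hand sides may be infinite. Equality holds in (1.5) if and only if $M$ is locally Kähler or $W^+\equiv0$. Equality holds in (1.6) if and only if $M$ is locally Kähler, $\mathbb S^4$ or $\overline{\mathbb{CP}}{}^2$.*

Condition (1.2) is the pointwise reverse of (1.5), and (1.3) implies the pointwise reverse of (1.6). Both therefore fall under the equality cases. Unlike the pointwise conditions, the integral ones hold on every Kähler shrinker, including FIK.

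**What is not proved.** We do not classify shrinkers under (P) alone. Theorem A leaves open the conical case and the case of unbounded scalar curvature. We do not claim that the constant $1/4$ is optimal.

**Sources of the ideas.** Proposition 3 is due to Cao and Xie [CX1]; we include a short proof. Using an eigenform of $W^+$ as an almost complex structure is familiar from work of Derdziński, P. Wu and LeBrun on Einstein metrics (see [L]). Here we combine it with a parity obstruction. Theorem B(b) carries Hamilton's three-dimensional pinching argument [H1] over to the ends of $M$, using Munteanu and Wang's observation [MW] that the curvature there is almost three-dimensional. Theorem D integrates the differential inequalities of [CT, CRZ, CRT, CRW] across the zero set of $W^+$.

## 2. Preliminaries

Write $\Delta_f=\Delta-\nabla_{\nabla f}$. We use the following standard facts.

- $R>0$ unless $M$ is flat $\mathbb R^4$ [Ch, PRS]. The flat shrinker is Kähler and all our statements are trivial for it, so **we assume $R>0$**. Then $0<R\le f$ and $|\nabla f|^2\le f$.
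- The function $f$ is proper, and every polynomial in $f$ is $dm$-integrable [CZ].
- $\Delta f=2-R$ and $\Delta_ff=2-f$.
- $|Rm(\cdot,\cdot,\cdot,\nabla f)|\le C|\nabla Ric|$, by differentiating the soliton equation.

Normalize the curvature operator $\mathcal R$ to be the identity on the unit sphere. For $e\in\Lambda^+$, write $\mathcal R(e)=Ae+B^Te$ with $Ae\in\Lambda^+$ and $B^Te\in\Lambda^-$. Then
$$A=W^++\tfrac R{12}I,\qquad \operatorname{tr}A=\tfrac R4,\qquad |B|^2=\tfrac14|\mathring{Ric}|^2 .$$
Let $a_1\le a_2\le a_3$ be the eigenvalues of $A$, so $a_1=R/12-\mu$.

On a shrinker, Hamilton's evolution equation [H2] reads
$$\Delta_fA=A-2\,(A^2+2A^\#+BB^T),\tag{2.1}$$
where $A^\#=\operatorname{diag}(a_2a_3,a_1a_3,a_1a_2)$ in an eigenbasis. Its trace gives
$$\Delta_fR=R-2|Ric|^2=R-\tfrac12R^2-2|\mathring{Ric}|^2.\tag{2.2}$$

Fix a smooth nonincreasing function $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\eta_j=\zeta(f/j)$. These functions have compact support and increase to $1$. The quantities $|\nabla\eta_j|$ and $|\Delta_f\eta_j|$ are uniformly bounded and vanish on $\{f<j\}$. Testing (2.2) against $\eta_j$ and letting $j\to\infty$ gives
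$$4\int_M|\mathring{Ric}|^2dm=\int_M(2R-R^2)\,dm<\infty.\tag{2.3}$$

For an elliptic operator $L$, we say that $Lu\le F$ *in the barrier sense* if near each point $p$ there is a smooth $\tilde u\ge u$ with $\tilde u(p)=u(p)$ and $L\tilde u(p)\le F(p)$. The reverse inequality is defined symmetrically.

**Lemma 1.** *Let $e$ be a unit eigenvector for $a_1$ at $p$. There is a smooth function $\tilde a\ge a_1$ near $p$, equal to $a_1$ at $p$, such that at $p$*
$$\Delta_f\tilde a=a_1-2a_1^2-4a_2a_3-2|B^Te|^2.\tag{2.4}$$
*Consequently, with $D=(a_2-a_1)(a_3-a_1)\ge0$,*
$$\Delta_fa_1\le a_1(1-R+6a_1)-4D\tag{2.5}$$
*in the barrier sense and in the sense of distributions.*

*Proof.* Extend $e$ by parallel transport along geodesics from $p$, and put $\tilde a=\langle Ae,e\rangle$. At $p$ we have $\nabla e=0$ and $\Delta e=0$, so (2.1) gives (2.4). Since $R=4(a_1+a_2+a_3)$,
$$a_1-2a_1^2-4a_2a_3=a_1(1-R+6a_1)-4D .$$
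This proves (2.5) in the barrier sense.

Locally $a_1$ is the minimum of a compact smooth family of functions, so it is semiconcave. It is therefore twice differentiable almost everywhere, and (2.5) holds at those points. The singular part of its distributional Laplacian is nonpositive, which gives the distributional inequality. ∎

**Lemma 2.** *Suppose $a_1=a_2<a_3$ on an open set, and let $\omega$ be a local unit eigenform for $a_3$. Then $a_1$ is smooth there, and*
$$\Delta_fa_1\le a_1(1-R+6a_1)-(a_3-a_1)|\nabla\omega|^2.$$

*Proof.* The simple eigenvalue $a_3$ and its eigenline are smooth. Hence $A=a_1I+b\,\omega\otimes\omega$ with $a_1$ and $b=a_3-a_1$ smooth. Let $e_1,e_2$ be an orthonormal basis of $\omega^\perp$. The trace of (2.1) over $\omega^\perp$ is
$$2\Delta_fa_1+2b|\nabla\omega|^2=2a_1(1-R+6a_1)-2|B^Te_1|^2-2|B^Te_2|^2 .\qquad∎$$

**Proposition 3** (cf. [CX1]). *If* (P) *holds, then either $M$ is locally Kähler or $A>0$ everywhere.*

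*Proof.* Since $|A|^2=|W^+|^2+R^2/48$, condition (P) says that $|A|\le\operatorname{tr}A$. Hence $a_3\le\operatorname{tr}A$, that is, $a_1+a_2\ge0$. It follows that $a_2\ge0$ and $a_1\ge-R/4\ge-f/4$. By (2.4), $\Delta_fa_1\le a_1$ in the barrier sense. Also
$$\Delta_ff^2=2f(2-f)+2|\nabla f|^2\le6f-2f^2\le\tfrac92 .$$

For $\varepsilon>0$, the function $a_1+\varepsilon f^2$ attains its minimum at some point $p$. There $0\le a_1(p)+\frac92\varepsilon$. Thus $a_1+\varepsilon f^2\ge-\frac92\varepsilon$ on $M$, and letting $\varepsilon\to0$ gives $a_1\ge0$.

By the strong maximum principle, either $a_1>0$ everywhere or $a_1\equiv0$. In the second case the function $\tilde a$ of Lemma 1 has a local minimum at $p$, for every $p$. So (2.4) gives $a_2a_3\le0$. Since $a_3>0$, we get $a_2\equiv0$. Lemma 2 then gives $\nabla\omega=0$. ∎

The proof uses only $a_1+a_2\ge0$, and $A\geq 0$ implies $|A|\le\operatorname{tr}A$. So on a shrinker, (P) is equivalent to half nonnegative isotropic curvature, $a_1+a_2\ge 0$. Either condition may be used in our theorems.

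## 3. The compact case: proof of Theorem B(a)

By Proposition 3, $A>0$. The fundamental group of a shrinker is finite [W], so the universal cover $N$ of $M$ is compact.

On self-dual two-forms, the Weitzenböck formula is
$$dd^*+d^*d=\nabla^*\nabla+\tfrac R3-2W^+=\nabla^*\nabla+2\big((\operatorname{tr}A)I-A\big).$$
The last term is positive definite, so $b^+(N)=0$. The Euler characteristic and signature of $N$ therefore satisfy
$$\chi+\tau=2-2b_1+2b^+=2.\tag{3.1}$$

Suppose that $a_2<a_3$ everywhere. The top eigenspaces of $A$ then form a smooth real line subbundle of $\Lambda^+N$. It is trivial because $N$ is simply connected. A section of length $\sqrt2$ is an almost complex structure compatible with the orientation.

The first Chern class of this structure satisfies $c_1^2=2\chi+3\tau$. It is also a characteristic element of the intersection form, so $c_1^2\equiv\tau\pmod 8$. Hence $\chi+\tau\equiv0\pmod4$, which contradicts (3.1).

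Thus $a_2=a_3$ at some point. At any such point,
$$|W^+|^2=\tfrac23(a_3-a_1)^2,\qquad R=4(a_1+2a_3).$$
Since $0<a_1\le a_3$, we conclude that
$$|W^+|^2<\tfrac23a_3^2<\tfrac23\Big(\frac R8\Big)^2=\frac{R^2}{96}.\qquad∎$$

## 4. The noncompact case: proof of Theorem B(b)

Let $M$ be noncompact with bounded scalar curvature. By Proposition 3, $A>0$. Constants in this section may depend on $M$.

We use the following known estimates:
$$|Rm|\le CR,\qquad|\nabla\log R|^2\le C\log(f+2),\qquad R\ge \frac1{Cf}.\tag{4.1}$$
The first two hold on every four-dimensional shrinker with bounded scalar curvature [MW, Section 2]. The third holds on every noncompact nonflat shrinker [CLY]. Since $Rm$ is bounded, Shi's estimates for the associated Ricci flow show that every $\nabla^kRm$ is bounded.

We work on $\{f\ge T\}$, where $T$ is large and will be increased finitely many times. On this set $|\nabla f|\ge\frac12\sqrt f$.

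### Step 1. Comparing $A$ and $B$

We claim that, for every unit $e\in\Lambda^+$,
$$\big|\,|B^Te|-|Ae|\,\big|\le Cf^{-1/4}R.\tag{4.2}$$

Fix $x$ with $f(x)\ge T$, and put $\rho=f(x)^{-1/4}$. Since $|\nabla\sqrt f|\le\frac12$, we have $f\le2f(x)$ on the ball of radius $\rho$ about $x$. By (4.1), $R\le 2R(x)$ and $|Rm|\le CR(x)$ on that ball.

Let $h(t)$ be a component of $Rm$ in a parallel orthonormal frame along a unit-speed geodesic through $x$. Let $q$ be its cubic Taylor polynomial at $t=0$. Then $|h-q|\le C\rho^4$ on $[-\rho,\rho]$. All norms on cubic polynomials are equivalent, so by scaling
$$|h'(0)|=|q'(0)|\le C\rho^{-1}\sup_{[-\rho,\rho]}|q|\le C\rho^{-1}\big(R(x)+\rho^4\big).$$
Since $\rho^4=1/f(x)\le CR(x)$, we obtain $|\nabla Rm|\le Cf^{1/4}R$.

Put $\nu=\nabla f/|\nabla f|$. Then
$$|\iota_\nu(Ae)+\iota_\nu(B^Te)|=|\iota_\nu\mathcal R(e)|\le\frac{C|\nabla Ric|}{|\nabla f|}\le Cf^{-1/4}R .$$
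Every self-dual or anti-self-dual form $\alpha$ satisfies $|\iota_\nu\alpha|=|\alpha|/\sqrt2$. The triangle inequality now gives (4.2).

Let $e_1$ be a unit eigenvector for $a_1$. From (4.2) we deduce
$$|B|^2\le|A|^2+Cf^{-1/4}R^2,\qquad |B^Te_1|^2\ge a_1^2-Cf^{-1/4}R\,a_1.\tag{4.3}$$
The second inequality uses $b^2\ge a^2+2a(b-a)$. The factor $a_1$ in its error term is needed in Step 3.

### Step 2. A differential inequality for the pinching ratio

Put
$$s=\operatorname{tr}A=\frac R4,\qquad u=\frac{3a_1}{s}\in(0,1],\qquad L=\Delta_f+2\langle\nabla\log R,\nabla\,\cdot\,\rangle.$$
For smooth $a$ we have $L(a/s)=(s\Delta_fa-a\Delta_fs)/s^2$. By (2.2), $\Delta_fs=s-2s^2-2|B|^2$. So (2.4) and (4.3) give, in the barrier sense,
$$\begin{aligned}
L\Big(\frac{a_1}s\Big)&\le\frac2{s^2}\Big[a_1\big(s^2+|B|^2\big)-s\big(a_1^2+2a_2a_3+|B^Te_1|^2\big)\Big]\\
&\le\frac2{s^2}\Big[a_1\big(s^2+|A|^2\big)-2s\big(a_1^2+a_2a_3\big)\Big]+Cf^{-1/4}a_1\\
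&=-\frac4{s^2}\Big[a_2^2(a_3-a_1)+a_3^2(a_2-a_1)\Big]+Cf^{-1/4}a_1 .
\end{aligned}$$
The last bracket is at least $a_1^2(s-3a_1)=\frac19s^3u^2(1-u)$. Also $a_1\le Cu$, because $R$ is bounded. Therefore
$$Lu\le-\tfrac13Ru^2(1-u)+C_0f^{-1/4}u.\tag{4.4}$$

Our comparison functions will be powers of $f$. Let $\mathcal L=\Delta_f+\beta\langle\nabla\log R,\nabla\cdot\rangle$ with $\beta$ constant. From $\Delta_ff=2-f$, $|\nabla f|^2\le f$ and (4.1), we get for each real $p$
$$\mathcal Lf^p=-pf^p+O(f^{p-1/4}).\tag{4.5}$$
In particular $\mathcal Lf<0$ when $f$ is large.

### Step 3. A positive lower bound for $u$

Let $h=1+f^{-1/8}$. By (4.5), for $T$ large we have
$$Lh\ge C_0f^{-1/4}h\quad\text{and}\quad Lf<0\qquad\text{on }\{f\ge T\}.$$
Choose $c_0>0$ such that $u\ge c_0h$ on the compact set $\{f\le T\}$.

For $\varepsilon>0$, the function $G=u-c_0h+\varepsilon f$ is positive on $\{f\le T\}$ and tends to $+\infty$ at infinity. By (4.4), it satisfies $LG\le C_0f^{-1/4}G$ on $\{f>T\}$ in the barrier sense. So $G$ cannot have a negative minimum. Letting $\varepsilon\to0$ gives
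$$u\ge c_0\quad\text{on }M.$$
This says $A\ge\frac{c_0}{12}R\,I$, which is the first assertion of Theorem B(b).

### Step 4. Improving the pinching

Let $z=1-u=12\mu/R\in[0,1)$ and $c_1=c_0^2/3$. By (4.4) and Step 3,
$$Lz\ge c_1Rz-C_0f^{-1/4}.$$
Using (4.1), choose $\delta\in(0,\frac18)$ such that $2\delta|Ric|^2\le c_1R^2$. Put
$$y=R^\delta z,\qquad \mathcal L=L-2\delta\langle\nabla\log R,\nabla\,\cdot\,\rangle.$$

For any smooth $\tilde z$, the product rule and (2.2) give
$$\mathcal L(R^\delta\tilde z)=R^\delta L\tilde z+\delta R^\delta\tilde z\Big(1-\frac{2|Ric|^2}R+(1-\delta)|\nabla\log R|^2\Big).$$
Apply this to the lower barriers of $z$. By the choice of $\delta$ and the boundedness of $R$,
$$(\mathcal L-\delta)y\ge-C_1f^{-1/4}\tag{4.6}$$
in the barrier sense.

Let $k=f^{-\delta}-f^{-1/8}$. By (4.5),
$$(\mathcal L-\delta)k=-\big(\tfrac18-\delta\big)f^{-1/8}+O(f^{-1/4}).$$
After increasing $T$, we therefore have
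$$k>0,\qquad(\mathcal L-\delta)k\le-C_1f^{-1/4},\qquad\mathcal Lf<0\qquad\text{on }\{f\ge T\}.$$
Choose $K\ge1$ such that $y\le Kk$ on $\{f=T\}$.

For $\varepsilon>0$, the function $G=y-Kk-\varepsilon f$ is negative on $\{f=T\}$. It tends to $-\infty$ at infinity, because $y$ is bounded. By (4.6) it satisfies $\mathcal LG\ge\delta G$ on $\{f>T\}$, so it cannot have a positive maximum there. Letting $\varepsilon\to0$ gives $y\le Kf^{-\delta}$ on $\{f\ge T\}$. After increasing $K$, this holds on all of $M$.

Finally, by (1.4),
$$\frac{|W^+|}R\le\frac{\sqrt6}{12}\,z\le C(Rf)^{-\delta}.$$
Since $R^{1-\delta}$ is bounded, $|W^+|=O(f^{-\delta})$. This proves Theorem B(b). ∎

### Proof of Theorem A

A locally Kähler metric has $|W^+|^2=R^2/24$, so it satisfies the pinching.

Conversely, assume the pinching and suppose $M$ is not locally Kähler. If $M$ is compact, this contradicts Theorem B(a). If $M$ is noncompact, Theorem B(b) and $|W^+|/R\ge1/\sqrt{96}$ show that $Rf$ is bounded. Then $R\to0$ at infinity, so $M$ is conical, contrary to hypothesis. ∎

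In the noncompact case this argument works with $1/4$ replaced by any positive constant. The lower bound is then needed only outside a compact set.

### Proof of the Corollary

By Theorem B(b), $M$ or a double cover is a noncompact Kähler shrinker. Its curvature does not tend to zero at infinity. In the list of [LW] this leaves only $\mathbb S^2\times\mathbb R^2$ and the BCCD shrinker. ∎

## 5. Proof of Theorem C

We use the following fact here and in Section 6. A nonflat shrinker with $W^+\equiv0$ and $\mathring{Ric}\equiv0$ has constant scalar curvature, so $R=2$ by (2.2). It is compact by Myers' theorem. By Hitchin's theorem [B, Theorem 13.30], it is $\mathbb S^4$ or $\overline{\mathbb{CP}}{}^2$.

Assume that $M$ is not locally Kähler. By Proposition 3, $a:=a_1>0$, and hence $\mu<R/12$.

**(a)** Note that $R-6a=R/2+6\mu$. Let $\phi$ be smooth with compact support. Test (2.5) against the Lipschitz function $\phi^2/a$, and use
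$$\langle\nabla a,\nabla(\phi^2/a)\rangle=|\nabla\phi|^2-a^2|\nabla(\phi/a)|^2 .$$
This gives
$$\int_M\Big[a^2\Big|\nabla\frac\phi a\Big|^2+\frac{4D}a\phi^2+\Big(\frac R2+6\mu-1\Big)\phi^2\Big]dm\le\int_M|\nabla\phi|^2dm .$$

Take $\phi=\eta_jR$. Then
$$\int_M|\nabla\phi|^2dm=\int_M\big(R^2|\nabla\eta_j|^2-\eta_j^2R\,\Delta_fR\big)dm,$$
and (2.2) yields
$$\int_M\Big[a^2\Big|\nabla\frac{\eta_jR}a\Big|^2+\frac{4D}a\eta_j^2R^2\Big]dm\le\int_MR^2|\nabla\eta_j|^2dm+2\int_M\eta_j^2R\big(|\mathring{Ric}|^2-3\mu R\big)dm .$$
The function $\mu R^2\le f^3/12$ is integrable, and by hypothesis so is $R|\mathring{Ric}|^2$. Hence the right-hand side has a nonpositive limit as $j\to\infty$.

It follows that $R/a$ is constant and $D\equiv0$. Thus $a_1=a_2=\gamma R$ for a constant $\gamma\in(0,\frac1{12}]$.

Suppose $\gamma<\frac1{12}$. Then $a_3>a_1$ everywhere, and Lemma 2 together with (2.2) gives
$$(a_3-a_1)|\nabla\omega|^2\le2\gamma\big(|\mathring{Ric}|^2-3\mu R\big).$$
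Multiplying by $R$ and integrating gives $\nabla\omega=0$. Then $M$ is locally Kähler, a contradiction.

So $\gamma=\frac1{12}$, which means $W^+\equiv0$ and $\mu\equiv 0$. Hypothesis (a) then forces $\mathring{Ric}\equiv0$, and the fact above applies.

**(b)** By (1.4) and the hypothesis,
$$12a=R-12\mu\le R-2\sqrt6|W^+|\le2 .$$
Test (2.5) against $e^f$, using $\Delta_fe^f=(2-R)e^f$. This gives
$$\int_Ma(2-R)\,dV\le\int_Ma(1-R+6a)\,dV,$$
that is, $\int_Ma(1-6a)\,dV\le0$. Since $0<a\le\frac16$, we get $a\equiv\frac16$, and so $R=2+12\mu$.

But $\int_M(2-R)\,dV=\int_M\Delta f\,dV=0$. Hence $\mu\equiv0$, $W^+\equiv0$ and $R\equiv2$. By (2.2), $\mathring{Ric}\equiv0$, and the fact above applies again. ∎

## 6. Proof of Theorem D

Write $v=|W^+|$ and $H=v-\sqrt6v^2-Q$. Pairing (2.1) with $W^+$ gives the formula of Cao and Tran [CT]:
$$\langle\Delta_fW^+,W^+\rangle=v^2-18\det W^+-vQ,\qquad vQ=2\langle BB^T,W^+\rangle .\tag{6.1}$$

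The eigenvalues of $W^+$ have absolute value at most $\sqrt{2/3}\,v$. Hence, as in [CRT],
$$|Q|\le|\mathring{Ric}|^2/\sqrt6 .\tag{6.2}$$
In particular $Q$ is integrable, by (2.3). We also use the standard inequality $18\det W^+\le\sqrt6v^3$. Equality holds in it exactly when $W^+$ has spectrum $\frac{v}{\sqrt6}(-1,-1,2)$.

If $v\notin L^2(dm)$, both (1.5) and (1.6) hold strictly, with infinite left-hand sides. This cannot happen when $v=R/\sqrt{24}$ or $v=0$. So we may assume $v\in L^2(dm)$.

**Proof of (1.5).** Let $v_\varepsilon=(v^2+\varepsilon^2)^{1/2}$. Then
$$v_\varepsilon\Delta_fv_\varepsilon=\langle\Delta_fW^+,W^+\rangle+|\nabla W^+|^2-|\nabla v_\varepsilon|^2\ge vH .$$
The function $H$ is locally bounded and vanishes where $v=0$. Divide by $v_\varepsilon$ and let $\varepsilon\to0$. This shows that the distribution $\sigma=\Delta_fv-H$ is nonnegative, so it is a measure. Its total weighted mass is
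$$\lim_{j\to\infty}\int_M\big(v\,\Delta_f\eta_j-\eta_jH\big)\,dm=-\int_MH\,dm .$$
This proves (1.5), with equality if and only if $\sigma=0$.

On the open set $U=\{v>0\}$, formula (6.1) gives
$$v\,\sigma=v^2\big|\nabla(W^+/v)\big|^2+\big(\sqrt6v^3-18\det W^+\big).\tag{6.3}$$
Suppose $\sigma=0$ and $U\ne\emptyset$. Then $W^+/v$ is parallel on $U$ and has a simple top eigenvalue. Its top unit eigenform is therefore parallel, so $v=R/\sqrt{24}$ on $U$. Since $R>0$ on $M$, the set $U$ is also closed. Hence $U=M$, and $M$ is locally Kähler.

Conversely, $\sigma=0$ if $W^+\equiv0$. By (6.3), $\sigma=0$ also when $M$ is locally Kähler.

**Proof of (1.6).** By (2.3),
$$\begin{aligned}\int_M\big[(2\sqrt6v-1)^2-(R-1)^2\big]dm&=\int_M\big(24v^2-4\sqrt6v+4|\mathring{Ric}|^2\big)dm\\
&=-4\sqrt6\int_MH\,dm+4\sqrt6\int_M\Big(\frac{|\mathring{Ric}|^2}{\sqrt6}-Q\Big)dm .\end{aligned}$$
Both terms are nonnegative, by (1.5) and (6.2).

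If the sum vanishes, then either $M$ is locally Kähler, or $W^+\equiv0$ and $\mathring{Ric}\equiv0$. In the second case $M$ is $\mathbb S^4$ or $\overline{\mathbb{CP}}{}^2$. Conversely, equality clearly holds when $2\sqrt6v=R$, and when $v=0$ and $R=2$. ∎

## References

[BCCD] R. Bamler, C. Cifarelli, R. Conlon, A. Deruelle, *A new complete two-dimensional shrinking gradient Kähler–Ricci soliton*, Geom. Funct. Anal. 34 (2024).

[B] A. Besse, *Einstein Manifolds*, Springer, 1987.

[CRZ] H.-D. Cao, E. Ribeiro Jr, D. Zhou, *Four-dimensional complete gradient shrinking Ricci solitons*, J. Reine Angew. Math. 778 (2021).

[CX1] H.-D. Cao, J. Xie, *Four-dimensional complete gradient shrinking Ricci solitons with half positive isotropic curvature*, arXiv:2211.09091.

[CX2] H.-D. Cao, J. Xie, *Four-dimensional gradient Ricci solitons with (half) nonnegative isotropic curvature*, arXiv:2403.19627.

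[CZ] H.-D. Cao, D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010).

[CRT] X. Cao, E. Ribeiro Jr, H. Tran, *Rigidity of four-dimensional Kähler–Ricci solitons*, arXiv:2212.05267.

[CRW] X. Cao, E. Ribeiro Jr, H. Wondo, *Gradient shrinking Ricci solitons and modified sectional curvature*, arXiv:2509.20669.

[CT] X. Cao, H. Tran, *The Weyl tensor of gradient Ricci solitons*, Geom. Topol. 20 (2016).

[CWu] X. Cao, J.-Y. Wu, *Four-dimensional shrinkers with pinched curvatures*, arXiv:2610.11040.

[Ch] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).

[CW] X. Chen, Y. Wang, *On four-dimensional anti-self-dual gradient Ricci solitons*, J. Geom. Anal. 25 (2015).

[CLY] B. Chow, P. Lu, B. Yang, *Lower bounds for the scalar curvatures of noncompact gradient Ricci solitons*, C. R. Math. Acad. Sci. Paris 349 (2011).

[FIK] M. Feldman, T. Ilmanen, D. Knopf, *Rotationally symmetric shrinking and expanding gradient Kähler–Ricci solitons*, J. Differential Geom. 65 (2003).

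[H1] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[H2] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[K] B. Kotschwar, *A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow*, Bull. Lond. Math. Soc. 45 (2013).

[L] C. LeBrun, *Einstein manifolds, self-dual Weyl curvature, and conformally Kähler geometry*, arXiv:1908.01881.

[LW] Y. Li, B. Wang, *On Kähler Ricci shrinker surfaces*, Acta Math.

[MW] O. Munteanu, J. Wang, *Geometry of shrinking Ricci solitons*, Compos. Math. 151 (2015); arXiv:1410.3813.

[PRS] S. Pigola, M. Rimoldi, A. Setti, *Remarks on non-compact gradient Ricci solitons*, Math. Z. 268 (2011).

[W] W. Wylie, *Complete shrinking Ricci solitons have finite fundamental group*, Proc. Amer. Math. Soc. 136 (2008).
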